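# The Freiheitssatz for one-relator products with a cubed relator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ and $B$ be arbitrary groups, and let $w\in A*B$ not be conjugate into a factor. We prove that $A$ and $B$ embed in $(A*B)/\langle\langle w^3\rangle\rangle$ and that $w$ has order 3 there. This settles the exponent 3 case of Howie's proper power conjecture, which was previously known in full only for exponents at least 4.

## 1. Introduction

Call an element of $\Gamma=A*B$ *elliptic* if it is conjugate into $A$ or $B$, and *hyperbolic* otherwise. Howie's proper power conjecture ([10, Problem 6.2]; see also [2]) says that, for hyperbolic $w$ and $m\ge2$, both factors embed in
$$G=\Gamma/\langle\langle w^m\rangle\rangle .$$
For arbitrary factors, the best previous results are these.

- Howie [11] proved the conjecture for $m\ge4$ in 1989–90.
- Duncan and Howie [8] proved it for $m=3$ when $w$ has no letter of order 2. Chinyere [4] allowed each such letter to occur at most twice.
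- Howie and Shwartz [13] (for $m\ge3$) and Chinyere and Howie [5] (for $m\ge 2$) treated relators induced by generalised triangle groups, under additional hypotheses.

Other results restrict the factors, for example to subgroups of $PSL_2(\mathbb C)$ [9] or to left-orderable groups [3]. The recent theorem on nonsingular equations [14] shows that $A$ embeds when $B=\langle t\rangle$ is infinite cyclic and $t$ has nonzero exponent sum in $w$.

We remove all restrictions for cubes.

**Theorem 1.** *Let $A,B$ be any groups, let $w\in A*B$ be hyperbolic, and let $m\ge3$. Then $A$ and $B$ embed in $G$, and $w$ has order $m$ in $G$.*

The new case is $m=3$, although the proof is uniform in $m$. We do not settle $m=2$.

**Corollary 2.** *(a) If $w\in A*\langle t\rangle$ is not conjugate into $A$, then the equation $w^3=1$, singular or not, is solvable in a group containing $A$.*

*(b) If $w\in A*B$ is hyperbolic and $c$ is an element of a group $C$ with $c^2\neq1$, then $A$, $B$ and $C$ embed in $(A*B*C)/\langle\langle wc\rangle\rangle$.*

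*Proof.* (a) If $w$ is conjugate into $\langle t\rangle$, take $t=1$. Otherwise apply Theorem 1. (b) As in [6], let $m$ be the order of $c$. The group is the amalgam of $G$ (or of $\Gamma$, if $m=\infty$) and $C$ along $w=c^{-1}$. ∎

**Method.** The key idea of [5] and [13] is to merge vertices of a picture into *cliques*, whose labels are relations in a generalised triangle group. One then shows that a long overlap between cliques forces a refinement of that group. We apply this idea to an arbitrary relator.

Section 4 finds a rigid factorisation $w=fg$. In the difficult case $f$ is an involution, and the boundary of a clique contains powers $g^k$. Section 5 shows that a harmful overlap along such a power forces $w$ to be *exceptional*, in the sense defined below. Section 3 treats exceptional relators, and Section 6 treats all others.

**Conventions.** A *letter* is a nontrivial element of $A$ or $B$. Words are reduced, $|v|$ is the number of letters of $v$, and $\bar v=v^{-1}$. A *palindrome* is a nonempty word with $v=\bar v$. Palindromes have odd length and are exactly the involutions of $\Gamma$.

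Conjugating $w$ and passing to a root, we assume that $w$ is cyclically reduced and not a proper power. Put $n=|w|$, and let $c=(c_i)_{i\in\mathbb Z}$ be the bi-infinite word $\cdots www\cdots$.

**Definition.** We call $w$ *exceptional* if $w\in\langle F,x\rangle$, where $x$ is an involution and $F$ is a cyclic or Klein four subgroup of a conjugate of $A$ or $B$.

We quote one result about words. For positive words it is due to Weinbaum [15].

**Theorem DH** [8]. *In a free group, a cyclically reduced word $r$ of length at least 2 that is not a proper power has a cyclic permutation $r_1r_2$ in which each $r_i$ is nonempty, occurs exactly once as a cyclic subword of $r$, and is not a cyclic subword of $r^{-1}$.*

## 2. Clique-pictures

Let $H\le\Gamma$ contain $w$, and let $N$ be the normal closure of $w^m$ in $H$. Assume:

**(H)** Every nontrivial element of $N$ is hyperbolic, $w$ has order $m$ in $H/N$, and every hyperbolic element of $H$ is conjugate in $H$ to a cyclically reduced word.

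Call the elements of $(A\cup B\cup H)\setminus N$ *forbidden*. To prove Theorem 1, it suffices to find $H$ satisfying (H) for which no forbidden element is trivial in $G$. So suppose that some forbidden element is trivial in $G$. We construct a picture, from which Sections 3 and 6 derive contradictions.

Choose a forbidden element that is a product of the least possible number $\ell$ of conjugates of elements of $N$. Let $X$ consist of a $K(A,1)$ and a $K(B,1)$ joined by an edge. The product gives a map $\Sigma\to X$, where $\Sigma$ is a sphere with $\ell$ *ordinary* holes and one *special* hole.

For a simple closed curve $C$ in $\Sigma$, let $\nu(C)$ be the number of holes on the side away from the special hole. Minimality of $\ell$ gives:

- **(M1)** If $C$ represents a forbidden element up to conjugacy, then $\nu(C)=\ell$.
- **(M2)** If $C$ represents an element of $N$, then $\nu(C)\le1$. If it represents $1$, then $\nu(C)=0$.

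Represent each hyperbolic boundary circle by a cyclically reduced word, lying in $N$ for an ordinary hole and in $H\setminus N$ for the special hole. If the special boundary is elliptic, map it into $K(A,1)$ or $K(B,1)$. Make the map transverse to the midpoint of the edge. Closed components of the preimage bound discs by (M2), so we can remove them.

Fill in the holes, and regard the hyperbolic ones as vertices and the remaining arcs as edges. This graph in $S^2$ is connected. Indeed, a curve disjoint from it is elliptic, so by (M1) and (M2) it bounds a disc in $\Sigma$ or is parallel to an elliptic special hole.

Each corner carries a letter. The corners at a vertex, read anticlockwise from a base point, spell its label. There is either one special vertex or one special face. The corners of each non-special face, read clockwise, have product $1$ in $A$ or in $B$.

Each end of an edge determines the prefix $Q$ of the vertex label read up to that end. Call the edge *aligned* if its two prefixes satisfy $HQ=HQ'$. The next lemma says that all cliques have already been merged.

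**Lemma 3.** *No edge is aligned, except possibly a loop at the special vertex.*

*Proof.* Let $Q'=hQ$ with $h\in H$. Suppose the edge joins distinct vertices with labels $r,r'$. The curve surrounding them and the edge represents $r\bar hr'h$. If both are ordinary, this contradicts (M2). If one is special, the element is forbidden and $\nu=\ell-1$, contradicting (M1).

Suppose the edge is a loop at an ordinary vertex with label $r$, and that $Q$ is the shorter prefix. The curves on its two sides represent the nontrivial elements $h$ and $\bar hr$ of $H$. One of these curves, $C$, has $1\le\nu(C)<\ell$, and the other has $\nu=\nu(C)+1$. By (M1), $C$ represents an element of $N$. Hence so does the other curve, contradicting (M2). ∎

Call non-special bigons and their corners *thin*, and all other faces and corners *thick*. The two corners of a thin face are *opposite*. A run of thin corners spelling $v$ at one vertex is opposite a run spelling $\bar v$ at some vertex.

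Let $\deg v$ be the number of thick corners at a vertex $v$, and $|D|$ the number of corners of a face $D$. Non-special thick faces have $|D|\ge3$. Euler's formula reads
$$\sum_v(6-\deg v)+\sum_{D\text{ thick}}(6-2|D|)=12. \tag{1}$$

## 3. Exceptional relators

This section adapts the argument of [13] so that it includes Klein four groups.

Let $w\in\langle F,x\rangle$ be exceptional. After conjugating and possibly exchanging the factors, we may assume that $F\le A$, that $x$ begins and ends with letters of $B$, and that $w=a_1xa_2x\cdots$ with $a_i\in F\setminus\{1\}$. Index $c$ so that $c_0=a_1$, and put $2\mu=|x|+1$.

**Choice of $H$.** For a bi-infinite word $e$ and a divisor $\lambda$ of $\mu$, form $e^\lambda$ by replacing each letter of $F$ whose index is divisible by $\lambda$ with a symbol $\ast=\bar\ast$. Then $c^\lambda$ has period $2\mu$, and $c^\lambda_{-i}=\overline{c^\lambda_i}$.

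Put $\lambda_0=1$. Let $\lambda_{j+1}$ be the least positive multiple of $\lambda_j$ such that $c^{\lambda_j}$ has period $2\lambda_{j+1}$. All these numbers divide $\mu$, so they stabilise at some $\lambda$. The word $c^\lambda$ then repeats $\ast W\beta\bar W$, where $W=c_1\cdots c_{\lambda-1}$ and $\beta=\bar\beta$.

Put $F'=F$ if $\beta=\ast$, and $F'=\langle\beta\rangle$ otherwise. Let $H=\langle F,WF'\bar W\rangle$. The *standard words*
$$\prod_{i=1}^k a_iWb_i\bar W\qquad(a_i\in F\setminus\{1\},\ b_i\in F'\setminus\{1\}) \tag{2}$$
are cyclically reduced, so $H\cong F*F'$. The word $w$ is standard, and every hyperbolic element of $H$ is conjugate in $H$ to a standard word.

The next lemma uses the trace method of [1, 9]; compare the spelling theorem in [12].

**Lemma 4.** *Condition (H) holds, and a standard word in $N$ has $k\ge3$.*

*Proof.* Embed $F$ and $F'$ in $PSL_2(\mathbb C)$ so that no nontrivial element fixes $\infty$. Conjugating $F'$ by $T=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ gives a homomorphism $\rho:H\to SL_2(\mathbb C[s])/\{\pm1\}$.

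The image of (2) has the form $\prod A_iTB_iT^{-1}$. Its trace has degree $2k$, and its lower left entry has degree $2k-1$. In both cases the leading coefficient is, up to sign, the product of the nonzero lower left entries of all the $A_i$ and $B_i$.

Choose a value of $s$ with $\operatorname{tr}\rho(w)=2\cos(\pi/m)$. This gives a representation of $H/N$ that is faithful on both factors and in which $w$ has order $m$. Hence (H) holds.

By Cayley–Hamilton, $Z^m=\phi(\operatorname{tr}Z)Z-\psi(\operatorname{tr}Z)I$ for $Z\in SL_2$, where $\phi,\psi$ are polynomials and $\deg\phi=m-1$. So every element of $\rho(N)$ is scalar modulo $\phi(\operatorname{tr}\rho(w))$, a polynomial of degree at least $2(m-1)\ge4$. For a standard word in $N$ this forces $2k-1\ge4$. ∎

Call a bi-infinite word $e$ *standard* if $e^\lambda=c^\lambda$. Then $(\bar e_{-i})_i$ is also standard, and $e^{\lambda_j}=c^{\lambda_j}$ for all $j$.

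**Lemma 5.** *There is a $2\lambda$-periodic partition of $\mathbb Z$ into intervals, two per period, with the following property. If $e,e'$ are standard and $e_i=e'_{i+\delta}$ throughout one of the intervals, then $2\lambda\mid\delta$.*

*Proof.* We prove this by induction with $2\lambda_j$ in place of $2\lambda$, keeping the same standard words. For $j=0$ use singletons, since letters alternate between the factors.

Suppose $\lambda_{j+1}>\lambda_j$. Unite the intervals for $\lambda_j$ in consecutive pairs, forming cells of length $2\lambda_j$. Regard the word carried by $c^{\lambda_j}$ on each cell as one symbol. The resulting sequence has least period $\lambda_{j+1}/\lambda_j\ge2$. Theorem DH divides each period into two uniquely occurring words, and these define the new intervals.

If $e_i=e'_{i+\delta}$ on a new interval, then $2\lambda_j\mid\delta$ by induction. The shift therefore preserves cells, and preserves their symbols on that interval. Uniqueness gives $2\lambda_{j+1}\mid\delta$. ∎

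**Proof of Theorem 1 for exceptional $w$.** Use standard words as the vertex labels in Section 2. Suppose that one of the intervals of Lemma 5 consists of thin corners at an ordinary vertex. By that lemma, corner $i$ is opposite a corner of index $-i$ modulo $2\lambda$.

An edge in this run therefore has its ends at positions $\pm(i+\frac12)$ modulo $2\lambda$, for some $0\le i<\lambda$. Both prefixes lie in $Hc_1\cdots c_i$, so the edge is aligned. This contradicts Lemma 3.

Thus every ordinary vertex has degree at least $2k\ge6$. The left side of (1) is then at most $6$, a contradiction. ∎

**From now on, $w$ is not exceptional.**

## 4. A rigid factorisation

A *family* is a nonempty set $\mathcal X$ of pairwise disjoint nonempty finite intervals of $\mathbb Z$ with the following property: any interval on which $c$ spells the word of a member, or its inverse, is itself a member. Let $\#\mathcal X$ be the number of members per period $n$.

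A *gap* of $\mathcal X$ is a maximal interval meeting no member. Call $\mathcal X$ *admissible* if there is a family $\mathcal Z$, whose members meet no member of $\mathcal X$, such that each gap of $\mathcal X$ begins and ends with a member of $\mathcal Z$.

The following step adapts an iteration of Diekert, Harju and Nowotka [7].

**Lemma 6.** *Let $\mathcal X$ be admissible, and let $v$ be the word of a longest gap. The gaps spelling $v^{\pm1}$ form an admissible family $\mathcal X'$, and $\#\mathcal X'\le\#\mathcal X$.*

*Proof.* An interval $I$ spelling $v^{\pm1}$ begins and ends with members of $\mathcal Z$. A member of $\mathcal X$ meeting $I$ would therefore lie inside $I$, and would have a copy inside the original gap. This is impossible. So $I$ lies in a gap, and equals it by maximality of $|v|$. Each gap of $\mathcal X'$ begins and ends with a member of $\mathcal X$, so $\mathcal X'$ is admissible. The inequality is clear. ∎

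A factorisation $w=fg$ divides $c$ into *$f$-blocks* and *$g$-blocks*.

**Proposition 7.** *After a cyclic permutation, $w=fg$ with $f,g$ nonempty, where every occurrence of $f^{\pm1}$ in $c$ is an $f$-block and every occurrence of $g^{\pm1}$ is a $g$-block. Moreover, either neither word is a palindrome, or $f$ is a palindrome, $g$ is hyperbolic, and there is a family, whose members we call markers, satisfying one of:*

- **(I)** *each $g$-block contains at least two markers, and no marker meets an $f$-block;*
- **(II)** *each $f$-block contains at least two markers, and no marker meets a $g$-block.*

*Proof.* If $n=2$, neither letter is an involution, and we use the two letters. Otherwise the single letters from $A$ form an admissible family with at least two members per period. Choose an admissible $\mathcal X$ with $K=\#\mathcal X$ minimal subject to $K\ge2$. Form $\mathcal X'$ and $\mathcal X''=(\mathcal X')'$.

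Suppose $\#\mathcal X''=1$. Replacing $\mathcal X$ by $\mathcal X'$ if necessary, we may assume $\#\mathcal X'=1$. Then $\mathcal X'$ and $\mathcal X''$ tile $\mathbb Z$ and give the factorisation, with $\mathcal X$ as markers. If one of the two words is a palindrome, the other is hyperbolic, because $w$ is not exceptional.

Otherwise $\#\mathcal X'=\#\mathcal X''=K$, and again these families tile $\mathbb Z$. Thus $w$ is cyclically an alternating product of $K$ words $f^{\pm1}$ and $K$ words $g^{\pm1}$, and these words have no other occurrences in $c$. If neither is a palindrome, apply Theorem DH to this product as a word in two free symbols. This gives the required factorisation into two non-palindromes.

It remains to exclude the case that $f$, say, is a palindrome. Then $g$ is hyperbolic of odd length, so $g=UzVy\bar U$ for letters $y,z$ with $yz\ne1$. Both $g$ and $\bar g$ occur, since $w$ is not a proper power. They do not strictly alternate, since otherwise $w$ would be conjugate into $\langle f,gf\bar g\rangle$.

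Cut each $g$ into $g_1=Uz$ and $g_2=Vy\bar U$, and cut each $\bar g$ correspondingly. These cuts divide $c$ into cells of four types:
$$g_2fg_1,\qquad \bar g_1f\bar g_2,\qquad g_2f\bar g_2,\qquad \bar g_1fg_1 .$$
Every occurrence of one of these words is a cell of that type. Indeed, the displayed $f$ must be one of the tiles. Since $z\ne\bar y$, the $(|U|+1)$st letter on either side of it determines the orientation of the neighbouring tile.

The cells of the last two types therefore form an admissible family, with the other cells as $\mathcal Z$. It has at least two and fewer than $K$ members per period, contradicting the choice of $K$. ∎

## 5. The overlap lemma

**Lemma 8.** *Suppose $g^2=x_1x_2x_3$ in $\Gamma$, where the $x_i$ are involutions. Then every hyperbolic element of $L=\langle g,x_1,x_2,x_3\rangle$ is exceptional.*

*Proof.* The relation gives a map to $X$ from a projective plane with three holes, inducing a homomorphism with image $L$. Map each boundary circle into $K(A,1)$ or $K(B,1)$. Make the map transverse to the midpoint of the edge, and remove the preimage circles that bound discs. If none remains, $L$ is conjugate into a factor.

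Otherwise take a remaining circle. It is two-sided, so it bounds a disc in the projective plane containing $j\ge1$ holes. We have $j\neq1$, because $x_i\ne1$. Collapsing the circle shows that $L$ is generated by the images of the fundamental groups of a sphere with $j$ holes and a projective plane with $3-j$ holes.

For $j=2$, these images are cyclic of orders $2$ and $4$. For $j=3$, they are a Klein four group and a group of order at most $2$. Finite subgroups of $\Gamma$ are conjugate into factors, so the lemma follows. ∎

For the rest of this section, suppose that $f$ in Proposition 7 is a palindrome. Write
$$g=UzVy\bar U,\qquad d=yz,\qquad u=|U|,\qquad\kappa=|V|+1,\qquad P=\bar UfU .$$
Here $y,z,d$ are letters of the same factor, so $\kappa$ is even and
$$y\ne\bar z,\qquad d\ne y,\qquad d\ne z. \tag{3}$$
Index $c$ so that $c_0=z$ and $c_\kappa=y$ lie in the $g$-block $[-u,\kappa+u]$. Since $P$ is a palindrome,
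$$c_{\kappa+i}=\bar c_{-i}\qquad(0<i<n-\kappa), \tag{4}$$
and $n-\kappa\ge2u+2$.

For $k\ge2$, consider the word
$$M=P\,zV(dV)^{k-1}y\,P=\bar Uf\,g^k\,fU .$$
Call $zV(dV)^{k-1}y$ its *core*, and the $k-1$ displayed letters $d$ its *joints*. Use the same terms for $\bar M$.

**Lemma 9.** *Neither $M$ nor $\bar M$ can be placed along $c$ so that:*

- **(a)** *it agrees with $c$ on its subword $g^{\pm k}$;*
- **(b)** *no block of $c$ contains two joints;*
- **(c)** *it agrees with $c$ on every block containing a joint.*

Note that $M^{\pm1}$ is long enough to cover any block containing a joint.

*Proof.* Suppose there is such a placement. Call it *positive* if it is of $M$, and *negative* otherwise. Replacing $w$ by $\bar w$ exchanges left and right and preserves this sign.

### Case 1: some joint lies in a $g$-block

Take this block to be $[-u,\kappa+u]$, and let the core occupy $[s,s+k\kappa]$.

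Suppose first that $s<0$ and $s+k\kappa>\kappa$. Then $zV$ is a cyclic permutation of $(dV)^{\pm1}$. Counting the letter $z$ excludes the positive sign. For the negative sign, let $j\in[0,\kappa)$ be a joint. If $j=0$, then $\kappa$ is also a joint, contradicting (b). If $j>0$, the copy of $\bar V$ preceding this joint gives $c_0=\bar c_j$. Thus $z=d$, contradicting (3).

By symmetry, we may now assume $s\ge0$. The first joint is $s+\kappa$, so $s\le u$. If $s=0$, then $y=d$ or $z=\bar y$, according to the sign. Hence $s>0$.

Both $g^k$ and $\bar g^k$ begin with $U$, so (4) gives
$$z=c_0=c_{-s}=\bar c_{\kappa+s}.$$
A negative placement would give $z=d$. So the placement is positive and $d=\bar z$. In particular $z\ne\bar z$. By (a) and (c),
$$c_i=c_{i-s}\qquad(-u\le i<\kappa+s). \tag{5}$$
Thus $c_{-2s}=z$, and $c_{\kappa+2s}=\bar z$ by (4).

If $s>\kappa$, then $y=c_\kappa=c_{\kappa-s}=\bar c_s=\bar z$, which is impossible. If $s<\kappa$, the first two copies of $V$ in the core give $c_{\kappa+2s}=c_{2s}=c_s=z$, which is also impossible.

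Hence $s=\kappa$. Then $y=z$, and $V$ is a palindrome by (4) and (5). Since $c_{3\kappa}=\bar z\ne y$, position $3\kappa$ is a second joint. By (b) it lies beyond our $g$-block. So by (a) and (c), the agreement extends through the next $f$-block, up to position $n-u-1$.

Beyond the core, this agreement says $c_i=c_{i-k\kappa}$. Hence $c$ has the form $z^{\pm1}Vz^{\pm1}V\cdots$ on $[0,n-u)$. Together with (5), this shows that for each of the $n$ indices $i\in[-u-\kappa,\,n-u-\kappa)$, either $c_i=c_{i+\kappa}$, or $\kappa\mid i$ and both letters are $z^{\pm1}$.

Let $\delta=\gcd(n,\kappa)$, which is even. It follows that $c_i=z^{\pm1}$ when $\delta\mid i$, and that otherwise $c_i$ depends only on $i$ modulo $\delta$. The word $J=c_1\cdots c_{\delta-1}$ is a prefix and a suffix of $V$, so it is a palindrome. Thus $w$ is conjugate into $\langle z,J\rangle$ and is exceptional, a contradiction.

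### Case 2: all joints lie in $f$-blocks

Consecutive joints are $\kappa<|g|$ apart, so (b) forces $k=2$. Translate the joint to position $-p$, and put $q=n-\kappa-p$, where $p,q>u$. Both $p$ and $q$ are even. By symmetry assume $p\le q$. Write
$$P=P_1d^{\pm1}P_2,\qquad |P_1|=q-1,\quad |P_2|=p-1 .$$
By (a) and (c), the agreement extends to the right of the joint for at least
$$\max(\kappa+u,\ p-u-1)\ge(\kappa+p)/2$$
letters. The same holds on the left, with $q$ in place of $p$.

The element $fg^2$ is conjugate to $VyPzVd$. It is not a product of two involutions, since Lemma 8 would then make $w=fg$ exceptional.

If the placement is negative, then $c_{i-p}=\bar c_{\kappa-i}$ for $0<i\le(\kappa+p)/2$. So $P_2zV$ is a palindrome, and likewise $VyP_1$ is a palindrome. Then
$$VyPzVd=(VyP_1)\cdot\bar d(P_2zV)d$$
is a product of two involutions, a contradiction.

So the placement is positive. By (a) and the period $n$, we have $c_{-p}=d$ and
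$$c_{i-p}=c_i\qquad(0<i\le\kappa+u), \tag{6}$$
$$c_{i+q}=c_i\qquad(-u\le i<\kappa). \tag{7}$$
If $p>\kappa$, then $P_2=VyS_2$. The word $S_2$ is a palindrome, because $c_{i-p}=c_i=\bar c_{\kappa-i}$ for $\kappa<i\le(\kappa+p)/2$. Likewise, if $q>\kappa$, then $P_1=S_1zV$ with $S_1$ a palindrome.

**Case 2a: $\kappa<p\le q$.** Since $P=\bar P_2\bar d\bar P_1$, the element
$$VyPzVd=(Vy\bar P_2)\cdot\bar d(\bar P_1zV)d$$
is again a product of two involutions, a contradiction.

**Case 2b: $p\le\kappa<q$.** Put $R=zVdP_2$. Then $S_1R=P=\bar RS_1$, so $\bar R$ is a cyclic permutation of $R$. As a cyclic word, $R$ is $c_{-p}\cdots c_{\kappa-1}$. Hence there is $t\in[-p,\kappa)$ with $c_{t-p-i}=\bar c_i$ for all $i$, where indices are reduced modulo $\kappa+p$ into $[-p,\kappa)$. Taking $i=-p$, $0$ and $\kappa-p$ gives, with the same convention,
$$c_t=\bar d,\qquad c_{t-p}=\bar z,\qquad c_{t+p}=\bar y .$$
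If $t=-p$, then $z=\bar y$. If $t>0$, then (6) gives $d=z$. If $-p<t<\kappa-p$, then (6) gives $d=y$. All three contradict (3), so $t=0$ and $p=\kappa$.

Now $y=z=\bar d$, and $P_2=V$ is a palindrome. So $P$ begins with $\bar P_2\bar d\bar V=VzV$, and $c$ has period $\kappa$ on $(-\kappa,3\kappa)$. As $u<\kappa$, the word $g$ occurs at $[\kappa-u,2\kappa+u]$. This is not a $g$-block, contradicting Proposition 7.

**Case 2c: $p\le q\le\kappa$.** We first show that
$$q-p\le u. \tag{8}$$
By (6) and (7), the parts of the $f$-block on either side of the joint are subwords of $g$. Under (II), every marker in this block would therefore contain the joint. This is impossible for two disjoint markers, so (I) holds.

Some marker lies in $[-u,\kappa)$. For if the first marker of the $g$-block reaches position $\kappa$, the second lies in $\bar U$, and its inverse occurs in $U$.

Let $I$ be the last marker contained in $[-u,\kappa)$, and let $j$ be its last position. By (7), $I+q$ is a marker. It cannot meet the next $f$-block, so $j+q\le\kappa+u$. By (6), $I+p$ is then also a marker, so $j+p\ge\kappa$. This proves (8).

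By (6), there is a $p$-periodic word $e$ with $c_i=e_i$ on $(-p,\kappa+u]$. By (7), $c_{\kappa+i}=e_{\kappa-q+i}$ for $0\le i<q$. Thus $e_{\kappa-q}=y$, and (4) gives
$$e_{\kappa-q+i}=\bar e_{-i}\qquad(i\not\equiv0\bmod p).$$
If $\kappa\not\equiv q\pmod p$, taking $i=q-\kappa$ gives $z=\bar y$. So $\kappa\equiv q\pmod p$. Hence $y=z$, and $J=e_1\cdots e_{p-1}$ is a palindrome.

If $p\mid q$, then $c_i=e_i$ on $(-p,\kappa+q)$ and $c_{-p}=z^2$. These positions make up a full period, so $w$ is conjugate into $\langle z,J\rangle$, a contradiction.

If $p\nmid q$, then (7) and (8) give $e_q=c_q=z$ and $e_{-q}=c_{p-q}=c_p=z$. But $e_q=\bar e_{-q}$, so $y=z=\bar z$. This contradicts (3). ∎

## 6. Non-exceptional relators

Take $w=fg$ as in Proposition 7, and apply Section 2 with $H=\langle w\rangle$. Condition (H) clearly holds. Each vertex has a label $w^j$ with $j\neq0$, and its *sign* is that of $j$. Its corners form $b(v)=2|j|$ blocks. Thus $b(v)\ge6$ at ordinary vertices, and $b(v)\ge2$ at a special vertex.

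Call a block *flat* if all its corners are thin. By Proposition 7, a flat block is opposite a block of the same kind. If the two vertices had opposite signs, the edges between these blocks would be aligned, contradicting Lemma 3. So the signs agree, and the word of the block is a palindrome.

If neither $f$ nor $g$ is a palindrome, it follows that $\deg v\ge b(v)$ at every vertex, contradicting (1). So assume that $f$ is a palindrome, and use the notation of Section 5.

### Hinges

Flat blocks are $f$-blocks. None is opposite itself, since its middle corner cannot be both corners of a bigon. Hence they occur in opposite pairs.

Extend the run of thin faces between such a pair as far as possible in both directions, and call the result a *hinge*. Since $yz\ne1$, the run stops, at the latest, on reaching the corners $y^{\pm1},z^{\pm1}$ of the adjacent $g$-blocks.

Each of the two *ends* of a hinge is a side of a thick face. Let $h(D)$ be the number of ends in $D$. Then $\sum_Dh(D)$ equals the number of flat blocks.

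In a face, the corner preceding an end is among the last $u+1$ corners of a $g$-block. The corner following it is among the first $u+1$ corners of a $g$-block. No corner is of both kinds, so no two ends are consecutive, and $h(D)\le|D|/2$. In particular,
$$6-2|D|+h(D)\le0\qquad\text{if }|D|\ge4 .$$

Let $\mathcal T$ be the set of non-special triangles containing an end. In such a triangle, the two corners beside the end cannot cancel, since the third is nontrivial. They are therefore the corners $y,z$ of $g$-blocks, or $\bar z,\bar y$ at negative vertices. Call these the *base corners*. The third corner, the *apex*, is labelled $\bar d$ or $d$ respectively.

For a non-flat block $\beta$, let $\epsilon(\beta)$ be its number of thick corners minus one. Equation (1) becomes
$$12=\sum_v\bigl(6-b(v)\bigr)+\sum_{D\text{ thick}}\bigl(6-2|D|+h(D)\bigr)-\sum_{\beta\text{ non-flat}}\epsilon(\beta).$$
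The special vertex or face contributes at most $5$, and each member of $\mathcal T$ contributes $1$. All other vertices and faces contribute at most $0$. So
$$12\le5+|\mathcal T|-\sum\epsilon(\beta).$$
The following lemma gives the desired contradiction.

**Lemma 10.** $\sum\epsilon(\beta)\ge|\mathcal T|$.

*Proof.* Form a bipartite multigraph whose nodes are the non-flat blocks and the members of $\mathcal T$. Each corner of each such triangle gives one link, from the triangle to the block containing that corner.

Consider a component with $t$ triangles and $b$ blocks. Let $o$ be the number of thick corners of these blocks that do not belong to members of $\mathcal T$. The sum of $\epsilon$ over the component is $3t+o-b$. Connectedness gives $3t\ge t+b-1$. So the sum is at least $t$ unless the component is a tree and $o=0$. Suppose that this happens. Then $t\ge1$, since every non-flat block has a thick corner.

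Delete the apex links from this tree. Each block has at most two base corners, and each triangle has exactly two. The remaining pieces are therefore single blocks and *chains*
$$\beta_1,\ T_1,\ \beta_2,\ \dots,\ T_{k-1},\ \beta_k\qquad(k\ge2)$$
of $g$-blocks and triangles. Directing each apex link from its triangle to its block makes these pieces the nodes of a finite directed tree with at least one edge. A source of this tree is a chain whose blocks contain no apex. Fix such a chain.

Its blocks lie at vertices of the same sign. Reflecting the sphere and inverting all labels if necessary, take this sign to be positive. Number the chain so that $T_i$ contains the corner $y$ of $\beta_i$ and the corner $z$ of $\beta_{i+1}$. Since $o=0$, all other corners of the $\beta_i$ are thin.

Now list the corners opposite $UzV$ in $\beta_1$, then the apex of $T_1$, then the corners opposite $V$ in $\beta_2$, and so on, ending with the corners opposite $Vy\bar U$ in $\beta_k$. These are consecutive corners at a single vertex, and read anticlockwise they spell $\bar g^k$. Unroll the label of that vertex, inverting it if it is negative. We obtain a placement of $M^{\pm1}$ along $c$ that satisfies (a) of Lemma 9, with the apexes of the $T_i$ as joints.

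Condition (b) holds, because two of these apexes in one block would create a cycle in the tree.

To prove (c), let $\beta$ be a block containing a joint. It belongs to our component, so each of its thick corners is an apex or a base corner. In fact it has no base corner. This is clear for an $f$-block. In a $g$-block, the two possible base corners are within distance $\kappa+u$ of the joint. They are therefore covered by $g^{\pm k}$, where every corner is thin or an apex.

Follow $\beta$ outwards beyond an end of $g^{\pm k}$. At the same time, follow the corners across the edges, at the vertex of $\beta_1$ or $\beta_k$. These stay in the adjoining copy of $P$, because $|\beta|-1\le\kappa+|P|$. If we met a first thick corner of $\beta$, it would be an apex, and the corresponding corner in $P$ would be a base corner of the same triangle. But $P$ contains no base corners. So all these corners are thin, and (c) holds.

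This contradicts Lemma 9. Hence the sum of $\epsilon$ over each component is at least its number of triangles. ∎

This completes the proof of Theorem 1. ∎

## References

1. G. Baumslag, J. Morgan, P. Shalen, *Generalized triangle groups*, Math. Proc. Cambridge Philos. Soc. 102 (1987), 25–31.
2. L. Chen, *The Kervaire conjecture and the minimal complexity of surfaces*, arXiv:2302.09811.
3. L. Chen, Y. Lodha, *The Wiegold problem and free products of left-orderable groups*, arXiv:2510.26073.
4. I. Chinyere, *Structure of words with short 2-length in a free product of groups*, arXiv:1804.05325.
5. I. Chinyere, J. Howie, *On one-relator products induced by generalised triangle groups*, arXiv:1505.06094.
6. I. Chinyere, J. Howie, *Non-triviality of some one-relator products of three groups*, arXiv:1509.02717.
7. V. Diekert, T. Harju, D. Nowotka, *Weinbaum factorizations of primitive words*, Russian Math. 54 (2010).
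8. A. Duncan, J. Howie, *Weinbaum's conjecture on unique subwords of nonperiodic words*, Proc. Amer. Math. Soc. 115 (1992), 947–954.
9. B. Fine, J. Howie, G. Rosenberger, *One-relator quotients and free products of cyclics*, Proc. Amer. Math. Soc. 102 (1988), 249–254.
10. J. Howie, *How to generalize one-relator group theory*, in Combinatorial Group Theory and Topology, Ann. of Math. Stud. 111 (1987), 53–78.
11. J. Howie, *The quotient of a free product of groups by a single high-powered relator*, I and II, Proc. London Math. Soc. (3) 59 (1989), 507–540, and 61 (1990), 33–62.
12. J. Howie, N. Kopteva, *The Tits alternative for generalised tetrahedron groups*, J. Group Theory 9 (2006), 173–189.
13. J. Howie, R. Shwartz, *One-relator products induced from generalised triangle groups*, Comm. Algebra 32 (2004), 2505–2526.
14. OpenAI, *Nonsingular systems of equations over arbitrary groups*, preprint (2026), github.com/openai/math.
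15. C. M. Weinbaum, *Unique subwords in nonperiodic words*, Proc. Amer. Math. Soc. 109 (1990), 615–619.
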